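\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Bounding toric singularities with determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\wt}{\mathbf{wt}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\divisor}{div}
\newcommand{\nvol}{\widehat{\vol}}

\begin{document}

\begin{abstract}
Moraga and S\"u{\ss} proved that, in a fixed dimension, a positive lower bound on the normalized volume leaves only finitely many $\QQ$-Gorenstein toric singularities. We give a short proof directly from the definition. The valuation attached to a sum of $d$ ray generators bounds their determinant, and Cramer's rule then puts the whole combinatorial datum into a fixed box. The proof needs no volume minimizer, no Blaschke--Santal\'o inequality, and no finiteness theorem for lattice polytopes or Fano varieties. It gives an explicit count and extends to arbitrary boundary divisors. Together with one elementary integral, the same estimate shows that no singular toric point has larger normalized volume than the ordinary double point.
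\end{abstract}

\maketitle

\section{Introduction}

The normalized volume of a log terminal singularity was introduced by Li~\cite{Li18} as a local invariant for K-stability. Han, Liu, and Qi~\cite{HLQ} conjectured that a positive lower bound on it bounds the singularity up to degeneration. For toric singularities, Moraga and S\"u{\ss} showed that one even obtains a finite list~\cite[Theorem~1]{MS}. The purpose of this article is an elementary proof of their theorem, which we obtain in the following explicit form (see Section~\ref{sec:boundedness}).

\begin{introthm}\label{thm:main}
Fix an integer $d\geq 1$ and a real number $\epsilon>0$. The $\QQ$-Gorenstein toric singularities $X$ of dimension $d$ with $\nvol(X)>\epsilon$ fall into finitely many isomorphism classes. There are at most $2^{(2D+1)^d}$ classes, where $D=\lfloor d^d/\epsilon\rfloor$.
\end{introthm}

As explained in~\cite{MS}, two consequences are that toric normalized volumes in a given dimension have no positive accumulation point, and that a lower volume bound leaves finitely many toric Sasaki--Einstein manifolds in each dimension.

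The proof in~\cite{MS} writes the singularity as the cone over a lattice polytope and identifies the volume minimizer with the Santal\'o point, using a theorem of Gigena~\cite{Gig78}. It then bounds the Gorenstein index and the volume of the polytope by the Blaschke--Santal\'o inequality, and ends with the finiteness theorem of Lagarias and Ziegler~\cite{LZ91}. An independent proof, which allows a boundary divisor, is due to Zhuang~\cite{Zhu}. It goes through Koll\'ar components, bounds on Cartier indices, and the boundedness of mildly singular Fano varieties. Boundedness has since been established for K-semistable singularities of complexity one~\cite{LMS} and for all K-semistable Fano cones~\cite{XZ}, by considerably deeper methods.

Our approach also shortens the proof of the second theorem of Moraga and S\"u{\ss}~\cite[Theorem~2]{MS}, which is the toric case of a conjecture of Spotti and Sun~\cite{SS17} (see Section~\ref{sec:large}). A proof of the full conjecture is announced in~\cite{OAI}.

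\begin{introthm}\label{thm:gap}
If a $\QQ$-Gorenstein toric singularity $X$ of dimension $d$ is not smooth, then $\nvol(X)\leq 2(d-1)^d$. If equality holds, then $d\in\{2,3\}$ and $X$ is the $A_1$ singularity.
\end{introthm}

Both proofs start from the inequality
\[
|\det(v_1,\dots,v_d)|\cdot\nvol(X)\leq d^d
\]
for primitive generators $v_1,\dots,v_d$ of rays of the cone. In substance, this is the comparison with an inscribed simplex from~\cite[Lemmas~4.1 and~4.2]{MS}, see also~\cite[Appendix~A]{LMZ}. There it is expressed through Mahler volumes and serves to bound $\nvol(X)$ from above. We prove it directly, and our observation is that, read as a bound on all the determinants at once, it already gives finiteness. The idea of taking coordinates adapted to an inscribed simplex is classical, and underlies the theorem of Lagarias and Ziegler as well. For Theorem~\ref{thm:gap} we follow~\cite{MS} in passing to a subcone with $d+1$ rays. The determinant bound leaves a single family of such subcones to examine, so we need neither the volume product estimates of~\cite{AFZ19} nor a classification of small lattice polytopes.

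Section~\ref{sec:prel} contains the definitions and the standard formulas for toric valuations. Theorem~\ref{thm:main} and its version for pairs are proved in Section~\ref{sec:boundedness}, and Theorem~\ref{thm:gap} in Section~\ref{sec:large}. The only facts used without proof are textbook ones on toric varieties and their divisors.

\section{Preliminaries}
\label{sec:prel}

In this section, we fix notation and evaluate the normalized volume on a toric valuation. The ground field $\kk$ is algebraically closed of characteristic zero. Our reference for toric geometry is~\cite{CLS11}.

\begin{definition}
Let $N$ be a lattice of rank $d$ with dual $M$, and let $\sigma\subset N_\RR$ be a strictly convex rational polyhedral cone of dimension $d$. The associated \emph{toric singularity} is the germ of
\[
X=X(\sigma)=\Spec\kk[\sigma^\vee\cap M]
\]
at its torus fixed point $x$. The \emph{ray generators} of $\sigma$ are the primitive lattice vectors on its extremal rays.
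\end{definition}

On any toric variety, we take minus the sum of the invariant prime divisors as the canonical divisor. Then $X$ is $\QQ$-Gorenstein exactly when some $u_0\in M_\QQ$ takes the value $1$ on every ray generator, and in this case $K_X=-\divisor(\chi^{u_0})$ as $\QQ$-divisors. Determinants are computed in a basis of $N$, and Lebesgue measure on $M_\RR$ in the dual basis of $M$.

\begin{definition}[\cite{Li18}]
Let $x\in X$ be a $\QQ$-Gorenstein log terminal singularity of dimension $d$. Its \emph{normalized volume} is
\[
\nvol(X)=\inf_\nu\, a_X(\nu)^d\vol(\nu),
\qquad
\vol(\nu)=\limsup_{r\to\infty}
\frac{\dim_\kk\mathcal{O}_{X,x}/\{f\mid \nu(f)\geq r\}}{r^d/d!}.
\]
The infimum runs over the real valuations $\nu$ centered at $x$ with finite \emph{log discrepancy} $a_X(\nu)$. We only use valuations $c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor on a normal birational model $\pi\colon Y\to X$. For these,
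\[
a_X(c\cdot\ord_E)=c\bigl(1+\coeff_E(K_Y-\pi^*K_X)\bigr).
\]
\end{definition}

A vector $\xi\in\sigma$ defines a valuation and a truncation of the dual cone:
\[
\wt_\xi\Bigl(\sum_u c_u\chi^u\Bigr)=\min_{c_u\neq0}\langle u,\xi\rangle,
\qquad
\sigma^\vee(\xi)=\{u\in\sigma^\vee\mid\langle u,\xi\rangle\leq1\}.
\]
If $\xi$ is interior to $\sigma$, then $\wt_\xi$ is centered at $x$ and $\sigma^\vee(\xi)$ is a polytope. The next computation is well known.

\begin{lemma}\label{lem:toric}
Let $X=X(\sigma)$ be $\QQ$-Gorenstein and let $\xi\in N_\QQ$ be interior to $\sigma$. Then $\vol(\wt_\xi)=d!\vol\sigma^\vee(\xi)$ and $a_X(\wt_\xi)=\langle u_0,\xi\rangle$. Hence
\begin{equation}\label{eq:test}
\nvol(X)\leq\langle u_0,\xi\rangle^d\cdot d!\vol\sigma^\vee(\xi).
\end{equation}
\end{lemma}

\begin{proof}
The monomials $\chi^u$ with $u\in\sigma^\vee\cap M$ and $\langle u,\xi\rangle<r$ form a basis of $\mathcal{O}_{X,x}/\{f\mid\wt_\xi(f)\geq r\}$. Their number is asymptotic to $r^d\vol\sigma^\vee(\xi)$, which gives the first formula. For the second, we may rescale $\xi$ to a primitive lattice vector. Then $\wt_\xi=\ord_E$ for an invariant divisor $E$ on the star subdivision $\pi\colon Y\to X$ at $\xi$. The coefficient of $E$ is $-1$ in $K_Y$ and $-\langle u_0,\xi\rangle$ in $\pi^*K_X$.
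\end{proof}

\section{Proof of boundedness via determinants}
\label{sec:boundedness}

In this section, we bound the determinants of the ray generators and deduce Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:det}
Let $X=X(\sigma)$ be $\QQ$-Gorenstein. Any ray generators $v_1,\dots,v_d$ of $\sigma$ satisfy
\[
|\det(v_1,\dots,v_d)|\cdot\nvol(X)\leq d^d.
\]
\end{lemma}

\begin{proof}
We may assume that the $v_i$ are linearly independent. Then $\xi=v_1+\dots+v_d$ is interior to $\sigma$, and $\langle u_0,\xi\rangle=d$. The linear map
\[
M_\RR\to\RR^d,\qquad u\mapsto(\langle u,v_1\rangle,\dots,\langle u,v_d\rangle)
\]
multiplies volumes by $|\det(v_1,\dots,v_d)|$. It sends $\sigma^\vee(\xi)$ into the simplex $\{y_i\geq0,\ \sum y_i\leq1\}$, whose volume is $1/d!$. Thus $|\det(v_1,\dots,v_d)|\cdot d!\vol\sigma^\vee(\xi)\leq1$, and the claim follows from~\eqref{eq:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
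Let $X=X(\sigma)$ with $\nvol(X)>\epsilon$. By Lemma~\ref{lem:det}, the determinant of any $d$ ray generators is an integer in $[-D,D]$. Fix linearly independent ray generators $v_1,\dots,v_d$, and orient $N$ so that $m=\det(v_1,\dots,v_d)$ is positive. As in Cramer's rule, define
\[
\varphi\colon N_\RR\to\RR^d,\qquad
\varphi(w)_i=\det(v_1,\dots,v_{i-1},w,v_{i+1},\dots,v_d).
\]
This is a linear isomorphism with $\varphi(v_i)=me_i$ and $\varphi(N)\subset\ZZ^d$. We claim that $X$ is determined by the set
\[
S=\varphi(\sigma\cap N)\cap[-D,D]^d\ \subset\ \{-D,\dots,D\}^d.
\]

First, $S$ contains the image of every ray generator, by the bound on determinants. So $S$ generates the cone $\varphi(\sigma)$. Second, the group $\varphi(N)$ contains $m\ZZ^d$, and is therefore generated by its points in $[0,m]^d$. These points belong to $S$, because $m\leq D$ and $\varphi(\sigma)$ contains $\RR^d_{\geq0}$. So $S$ generates the group $\varphi(N)$.

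Hence $S$ determines the pair $(N,\sigma)$ up to isomorphism, and with it $X$. There are at most $2^{(2D+1)^d}$ possibilities for $S$.
\end{proof}

The $\QQ$-Gorenstein hypothesis entered only through the inequality $a_X(\wt_\xi)\leq d$. This lets us recover Zhuang's more general statement~\cite{Zhu} as well. For a klt pair $(X,\Delta)$, one defines $a_{X,\Delta}$ and $\nvol(X,\Delta)$ as above, with $K_X+\Delta$ in place of $K_X$.

\begin{proposition}\label{prop:pairs}
The conclusion of Theorem~\ref{thm:main} holds for the class of all $d$-dimensional toric singularities $X$ that carry an effective $\QQ$-divisor $\Delta$ with $(X,\Delta)$ klt and $\nvol(X,\Delta)>\epsilon$. Here $X$ need not be $\QQ$-Gorenstein, and $\Delta$ need not be torus invariant.
\end{proposition}

\begin{proof}
Let $\xi=v_1+\dots+v_d$ be a sum of linearly independent ray generators. Once we know that $a_{X,\Delta}(\wt_\xi)\leq d$, the two preceding proofs apply unchanged.

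Write $r(K_X+\Delta)=\divisor(f)$ near $x$, with $r$ a positive integer. Near $x$, the poles of $f$ lie on invariant divisors and have order at most $r$. Thus a monomial multiple of $f$ lies in $\mathcal{O}_{X,x}$. After multiplying by a unit of $\mathcal{O}_{X,x}$, we may therefore assume that $f$ is a Laurent polynomial. The bound on the poles says that each exponent $u$ of $f$ has $\langle u,v_i\rangle\geq-r$ for all $i$, and so $\wt_\xi(f)\geq-rd$. Comparing coefficients as in Lemma~\ref{lem:toric} gives $a_{X,\Delta}(\wt_\xi)=-\wt_\xi(f)/r\leq d$.
\end{proof}

\section{Singularities of large volume}
\label{sec:large}

In this section, we prove Theorem~\ref{thm:gap}. Lemma~\ref{lem:det} will take care of all cones with a determinant of absolute value at least $2$, so we begin with the remaining ones. The constant $16/27$ below already arises in~\cite[Lemma~4.10]{MS}, from iterated pyramids over the unit square.

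\begin{lemma}\label{lem:unimodular}
Let $X=X(\sigma)$ be $\QQ$-Gorenstein and not smooth. Suppose that any $d$ ray generators have determinant $0$ or $\pm1$. Then $d\geq3$ and
\[
\nvol(X)\leq\tfrac{16}{27}\,d^d.
\]
If equality holds, then $\sigma$ is generated by a basis $v_1,\dots,v_d$ of $N$ together with $v_1+v_2-v_3$.
\end{lemma}

\begin{proof}
Choose linearly independent ray generators $v_1,\dots,v_d$. They form a basis of $N$. Since $X$ is not smooth, there is a further ray generator $w$. Its coordinates in this basis lie in $\{0,\pm1\}$ by Cramer's rule, and their sum is $\langle u_0,w\rangle=1$. After reordering, we get
\[
w=(v_1+\dots+v_k)-(v_{k+1}+\dots+v_{2k-1}).
\]
Here $k\geq2$ because $w\neq v_1$, and so $d\geq3$. Let $\tau\subset\sigma$ be the cone generated by $v_1,\dots,v_d,w$, and put
\[
\xi=t(v_1+\dots+v_k)+(v_{2k}+\dots+v_d),\qquad t=\frac{2k-1}{k}.
\]
Then $\langle u_0,\xi\rangle=d$. Since $v_1+\dots+v_k=\frac12(w+v_1+\dots+v_{2k-1})$, the vector $\xi$ is a positive combination of all the generators of $\tau$. Hence it is interior to $\tau$ and to $\sigma$.

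In the coordinates $y_i=\langle u,v_i\rangle$, and with $s=y_1+\dots+y_k$, the cone $\tau^\vee$ is given by $y_i\geq0$ and $y_{k+1}+\dots+y_{2k-1}\leq s$. Therefore
\[
d!\vol\tau^\vee(\xi)=\int_{\tau^\vee}e^{-\langle u,\xi\rangle}\,du
=\int_0^\infty\left(\frac{s^{k-1}}{(k-1)!}\right)^2e^{-ts}\,ds
=\binom{2k-2}{k-1}t^{-(2k-1)}=:b_k.
\]
The first equality holds by homogeneity. In the second, the groups of variables $y_1,\dots,y_k$ and $y_{k+1},\dots,y_{2k-1}$ each contribute $s^{k-1}/(k-1)!$, and every other variable contributes $1$.

We have $b_2=16/27$. The sequence $4^{-j}\binom{2j}{j}$ is decreasing, so for $k\geq3$ we obtain
\[
b_k=\frac12\cdot\frac{1}{4^{k-1}}\binom{2k-2}{k-1}\cdot\left(1+\frac{1}{2k-1}\right)^{2k-1}
<\frac12\cdot\frac38\cdot3<\frac{16}{27}.
\]
Now~\eqref{eq:test} and the inclusion $\sigma^\vee(\xi)\subset\tau^\vee(\xi)$ give $\nvol(X)\leq b_kd^d\leq\frac{16}{27}d^d$. In the case of equality, $k=2$ and the two nested polytopes have the same volume. They then coincide, and $\sigma=\tau$.
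\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
As $X$ is normal and not smooth, $d\geq2$. Write $2(d-1)^d=c_d\,d^d$. The sequence $c_d=2(1-1/d)^d$ is strictly increasing, with $c_2=1/2$ and $c_3=16/27$.

Suppose that some $d$ ray generators have determinant of absolute value at least $2$. Then $\nvol(X)\leq c_2d^d\leq c_dd^d$ by Lemma~\ref{lem:det}. Equality forces $d=2$ and the determinant to be $\pm2$, so that $X$ is the surface singularity $A_1$.

Otherwise, Lemma~\ref{lem:unimodular} gives $d\geq3$ and $\nvol(X)\leq c_3d^d\leq c_dd^d$. Equality forces $d=3$ and $\sigma$ to be the cone over a unit square, so that $X=\{z_1z_2=z_3z_4\}$ is the threefold singularity $A_1$.
\end{proof}

\end{document}
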